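\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RCA}{\mathbf{RCA}_0}
\newcommand{\ACA}{\mathbf{ACA}_0}
\newcommand{\ATR}{\mathbf{ATR}_0}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\LP}{\mathbf{LP}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\kb}{<_{\mathrm{KB}}}
\newcommand{\kbe}{\leq_{\mathrm{KB}}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
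\newcommand{\code}[1]{\ulcorner #1\urcorner}

\begin{document}
\title{$\omega$-models of bar induction without cut elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rathjen and Valencia Vizca\'ino proved that the relativized Bachmann-Howard
construction preserves well-orderings if and only if every set lies in a
countable coded $\omega$-model of bar induction. We give a short proof that
uses no infinitary derivations. Their place is taken by an explicit embedding
of a tree into the notation system.
\\[1ex]
MSC 03B30 03F15 03F35
\end{abstract}

\section{Introduction}

A well-ordering principle is a statement
\[
\forall\fX\,[\WO(\fX)\to\WO(f(\fX))],
\]
where $f$ transforms linear orderings into linear orderings and $\WO(\fX)$
says that $\fX$ is a linear ordering without infinite descending sequences.
Many such principles are equivalent to set existence axioms. The basic case
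concerns $\omega^{\fX}$, the set of weakly decreasing finite sequences from
$\fX$ under the lexicographic ordering.

\begin{theorem}[Girard \cite{Gi}; Hirst \cite{Hi}]\label{girard}
Over $\RCA$, arithmetical comprehension is equivalent to
$\forall\fX\,[\WO(\fX)\to\WO(\omega^{\fX})]$.
\end{theorem}

Stronger transformations produce $\omega$-models. The principle for
$\varepsilon_{\fX}$ corresponds to $\omega$-models of $\ACA$ \cite{MM,AR},
and the principle for $\Gamma_{\fX}$ to $\omega$-models of $\ATR$ \cite{Ra}.
Our subject is the analogous result for the Bachmann-Howard ordering
$\vt_{\fX}$ and the theory $\BI$ of bar induction, both of which are defined
below. We call it the \textbf{Main Theorem}.

\begin{theorem}[Rathjen, Valencia Vizca\'ino \cite{RV}]\label{main}
$\RCA$ proves the equivalence of these two statements:
\begin{itemize}
\item[(i)] Each set belongs to some countable coded $\omega$-model of $\BI$.
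\item[(ii)] $\forall\fX\,[\WO(\fX)\to\WO(\vt_{\fX})]$.
\end{itemize}
\end{theorem}

The difficult implication is (ii)$\Rightarrow$(i). In \cite{RV} a tree of
deduction chains is embedded into an infinitary calculus with Buchholz'
$\Om$-rule. Cut elimination and collapsing are then carried out with the help
of a majorization relation and fundamental functions. To formalize
derivability in that calculus, the authors invoke the theorem on
$\Gamma_{\fX}$, which rests on an ordinal analysis of its own. We know of no
other proof of the Main Theorem. The recent companion result of Freund,
Kowalik and Manca \cite{FKM} on $\psi(\Gamma_{\Om+\fX})$ is also obtained from
$\omega$-completeness and ordinal analysis.

The proof given here replaces this apparatus by two recursions on finite
sequences, (\ref{hdef}) and (\ref{rhodef}), each verified by an ordinary
induction in $\ACA$. Apart from elementary computability theory, it imports
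only Theorem~\ref{girard} and two textbook facts, which are stated at the
start of Section~\ref{s4}.

The argument passes through a relative leftmost path principle. Such
principles are due to Towsner \cite{To}. So is the plan of forming an
auxiliary tree of guesses whose well-foundedness would entail that of the
given tree; he carries it out by transfinite induction. The arithmetical
version of the principle was introduced by Suzuki and Yokoyama \cite{SY}.
Freund \cite{FrI} and Suzuki \cite{Su} showed it to be equivalent to (i), and
Freund inferred its equivalence with (ii) \emph{from} the Main Theorem. We
derive it from (ii) directly.

For this we adapt the treatment of the $\omega$-th Turing jump by Marcone and
Montalb\'an \cite{MM}, who iterate a jump operator on finite strings and
obtain monotone maps from trees into $\varepsilon_{\fX}$. Our operator
searches for least elements, which are corrected downwards as in Ackermann's
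substitution method \cite{Ac}. The new step is to weight these corrections by
the ranks of nodes further to the left, and to define those very ranks by
collapsing the resulting terms. The proof of (i)$\Rightarrow$(ii) is the usual
accessibility argument (\cite[Section 10]{RW}, \cite[Section 3]{RV}) in a
condensed form.

\subsection{Outline of the paper}

Subsection~\ref{s1} fixes the conventions on $\BI$ and $\omega$-models.
Section~\ref{s2} defines $\vt_{\fX}$, and Section~\ref{s3} proves
(i)$\Rightarrow$(ii). Section~\ref{s4} reduces (i) to the task of finding a
relatively leftmost path through a given ill-founded tree $T$. It then builds
a tree $S$ any path of which accomplishes this task. Section~\ref{s5} embeds
the Kleene-Brouwer ordering of $T$ into $\vt_{\fX}$, where $\fX$ is the
Kleene-Brouwer ordering of $S$. As $T$ has a path, (ii) forces $S$ to have one.

\subsection{Bar induction and $\omega$-models}\label{s1}

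For a binary relation $\prec$ and a formula $F$, let $\TI(\prec,F)$ be
\[
\forall x\,[\forall y\,(y\prec x\to F(y))\to F(x)]\to\forall x\,F(x),
\]
and let $\WF(\prec)$ be $\forall Y\,\TI(\prec,Y)$. The theory $\BI$ consists
of $\ACA$ and the axioms $\WF(\prec)\to\TI(\prec,F)$, for arithmetical $\prec$
and arbitrary formulas $F$ of second order arithmetic. Parameters are
permitted in both.

A \emph{countable coded $\omega$-model} is a set $M$, regarded as the family
of its columns $(M)_i$. A \emph{valuation} for a sentence $\varphi$ assigns
truth values, in accordance with Tarski's clauses, to the instances over $M$
of the subformulas of $\varphi$. One writes $M\models\varphi$ if some
valuation makes $\varphi$ true, and $M\models\BI$ if this holds for every
axiom of $\BI$ (see \cite[VII.2]{Si}).

A \emph{jump ideal} is a countable coded $\omega$-model closed under join,
Turing reducibility and Turing jump. Provably in $\ACA$, every $\omega$-model
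of $\ACA$ is a jump ideal, and any given theorem of $\ACA$ stays true when its
set quantifiers are restricted to a jump ideal. The following lemma supplies
all the valuations that we need.

\begin{lemma}[$\ACA$]\label{sat}
Suppose that the code of the $\omega$-model $M$ belongs to a jump ideal $N$.
Then the full satisfaction relation of $M$ exists. The sets definable in $M$
with parameters form a jump ideal $\Def(M)$, and
$M\subseteq\Def(M)\subseteq N$. If $M$ is a jump ideal, then $M\models\ACA$.
\end{lemma}

\begin{proof}
The statement that $N$ contains a valuation for $\varphi$ is arithmetical. It
follows by induction on $\varphi$, as each logical symbol costs at most one
jump. By another induction, valuations agree on common arguments. Their union
is therefore arithmetical in $N$. It is the satisfaction relation, and it
yields a code for $\Def(M)$. Joins, reductions and jumps of definable sets are
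definable. If $M$ is a jump ideal, induction on arithmetical formulas shows
that the relations they define over $M$ belong to $M$. The induction axiom
holds in $M$ because its members are sets.
\end{proof}

\section{The relativized Bachmann-Howard ordering}\label{s2}

In this section we work in $\RCA$ and fix a linear ordering $\fX$. The
following is the term system of \cite[Section 2.1]{RV}.

\begin{definition}\label{terms}
The terms of $\vt_{\fX}$, their ordering $<$ and the map
$\alpha\mapsto\alpha^*$ are given by simultaneous recursion.
\begin{enumerate}
\item The expressions $\Om$, $\EE_u$ for $u\in\fX$, and $\vt\alpha$ for any
term $\alpha$ are terms. We call them \emph{atoms}. The list of
\emph{exponents} of an atom consists of that atom alone.
\item If $\alpha_1\geq\dots\geq\alpha_n$ is a list of terms other than a
single atom, then $\omega^{\alpha_1}+\dots+\omega^{\alpha_n}$ is a term with
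this list of exponents. The empty list gives the term $0$.
\item $0^*=\Om^*=\EE_u^*=0$ and $(\vt\alpha)^*=\vt\alpha$. For any other term,
$\alpha^*$ is the maximum of $\alpha_i^*$ over its exponents $\alpha_i$.
\item Atoms satisfy $\vt\alpha<\Om<\EE_u$. The $\EE_u$ are ordered like their
indices, and
\begin{equation}\label{theta}
\vt\alpha<\vt\beta\iff
(\alpha<\beta\text{ and }\alpha^*<\vt\beta)\text{ or }\vt\alpha\leq\beta^*.
\end{equation}
All other pairs are compared lexicographically by their lists of exponents, a
proper initial segment counting as smaller.
\end{enumerate}
\end{definition}

These data are computable from $\fX$. The term $\alpha^*$ is $0$ or a subterm
$\vt\gamma$ of $\alpha$. In either case clause 4 gives
\begin{equation}\label{star}
\alpha^*<\vt\alpha.
\end{equation}

\begin{lemma}
$\vt_{\fX}$ is a linear ordering.
\end{lemma}

\begin{proof}
We prove transitivity, irreflexivity and comparability in turn, each by
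induction on the total length of the terms involved. If one of the terms is
not an atom, the claim passes from the exponents to their lexicographically
ordered lists. For atoms, only the case where all are $\vt$-terms needs an
argument.

Let $\vt\alpha<\vt\beta<\vt\gamma$. If $\vt\beta\leq\gamma^*$, then
$\vt\alpha<\gamma^*$ inductively, so $\vt\alpha<\vt\gamma$. Otherwise
$\beta<\gamma$ and $\beta^*<\vt\gamma$. Then either
$\vt\alpha\leq\beta^*<\vt\gamma$, or else $\alpha<\beta<\gamma$ and
$\alpha^*<\vt\beta<\vt\gamma$. In both cases the induction hypothesis yields
$\vt\alpha<\vt\gamma$. Next, $\vt\alpha<\vt\alpha$ would give $\alpha<\alpha$
or, by (\ref{star}), $\alpha^*<\alpha^*$. Finally, if $\alpha<\beta$, then
$\alpha^*<\vt\beta$ gives $\vt\alpha<\vt\beta$, while $\vt\beta\leq\alpha^*$
gives $\vt\beta<\vt\alpha$.
\end{proof}

Every weakly decreasing list of terms is the list of exponents of exactly one
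term. We write $\omega^\alpha$ for the term whose list is $\alpha$ alone, and
$1$ for $\omega^0$. \emph{All sums below are natural sums}: $\alpha+\beta$
results from merging the two lists of exponents in weakly decreasing order.
Clearly
\[
(\omega^\alpha)^*=\alpha^*,\qquad(\alpha+\beta)^*=\max(\alpha^*,\beta^*).
\]
A term lies below an atom just when all its exponents do. Hence the terms
below an atom are closed under $+$ and $\alpha\mapsto\omega^\alpha$.

Call a term \emph{large} if it is not $0$ and all its exponents exceed $\Om$.
Large terms are greater than $\Om$.

\begin{lemma}\label{large}
If $\alpha<\beta$ are large and $\gamma<\delta\leq\Om+1$, then
$\alpha\leq\alpha+\gamma<\alpha+\delta<\beta$.
\end{lemma}

\begin{proof}
The exponents of $\gamma$ and $\delta$ are at most $\Om$. So they are appended
at the end of the list of $\alpha$, and they are smaller than every exponent
of $\beta$.
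\end{proof}

\section{The well-ordering proof}\label{s3}

We assume (i) and prove (ii). First, (i) implies $\ACA$ over $\RCA$. Indeed,
valuations agree with truth on any fixed arithmetical formula, so an
$\omega$-model of $\BI$ contains the true jump of each of its members.

Let $\fX$ be a well-ordering. For a jump ideal $N$ and a set $B$ of terms, put
\[
\Acc(N,B)=\{\alpha\mid N\text{ contains no descending sequence in }
\{\beta\in B\mid\beta<\alpha\}\}.
\]
This set is arithmetical in $N$, $B$ and $\fX$. It is an initial segment of
$\vt_{\fX}$, and it contains $\alpha$ whenever it contains all $\beta<\alpha$.

\begin{lemma}\label{acc}
Let $\fX,B\in N$, and suppose that $B$ contains the exponents of its members.
If all exponents of $\alpha$ lie in $\Acc(N,B)$, then so does $\alpha$.
\end{lemma}

\begin{proof}
This is trivial for $\alpha=0$. Otherwise let $\alpha_1$ be the first exponent
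of $\alpha$. The ordering $Y=\{\gamma\in B\mid\gamma\leq\alpha_1\}$ is a
well-ordering in the sense of $N$. By Theorem~\ref{girard} inside $N$, so is
$\omega^Y$. Passing to lists of exponents embeds
$\{\beta\in B\mid\beta<\alpha\}$ into $\omega^Y$.
\end{proof}

\begin{proposition}\label{easy}
$\vt_{\fX}$ has no descending sequence.
\end{proposition}

\begin{proof}
Suppose that $d$ is one, and take $M\models\BI$ with $\fX,d\in M$. A second
application of (i) puts the code of $M$ into a jump ideal, so that
Lemma~\ref{sat} provides $\Def(M)$. Let
\[
A=\Acc(M,\vt_{\fX}),\qquad B=\{\alpha\mid\alpha^*\in A\},\qquad
C=\Acc(\Def(M),B).
\]
Then $A,B\in\Def(M)$, and a term is in $B$ just when all its exponents are.
Thus Lemma~\ref{acc} applies to both $A$ and $C$.

\emph{Step 1: $\Om\in C$.} Every $\beta\in B$ below $\Om$ lies in $A$. For
atoms this holds because $\beta=\beta^*$, and it extends to other terms by
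induction on length and Lemma~\ref{acc}. Suppose now that
$\Om>\beta_0>\beta_1>\dots$ is a sequence in $B$ that is definable in $M$. As
$\beta_0\in A$, the model $M$ satisfies $\WF$ for the ordering below
$\beta_0$. But transfinite induction along this ordering fails for the formula
``$x$ is none of $\beta_1,\beta_2,\dots$''. This contradicts $M\models\BI$.

\emph{Step 2: every term is in $C$.} Suppose that $\EE_v\in C$ for all $v$
below $u$. By Step 1, all atoms below $\EE_u$ are then in $C$. By
Lemma~\ref{acc} and induction on length, so are all terms below $\EE_u$, and
hence $\EE_u\in C$. Since $C$ is a set, induction along $\fX$ shows that it
contains all atoms, and therefore all terms. Thus $\Def(M)$ contains no
descending sequence in $B$. Consequently, each nonempty subset of $B$ in
$\Def(M)$ has a least element.

\emph{Step 3: $\alpha\in B$ implies $\vt\alpha\in A$.} Otherwise Step 2 gives
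a least counterexample $\alpha$. We reach a contradiction by showing that all
$\beta<\vt\alpha$ are in $A$, using induction on length. Lemma~\ref{acc}
covers terms that are not atoms, so let $\beta=\vt\gamma$ and apply
(\ref{theta}). If $\beta\leq\alpha^*$, then $\beta\in A$ because
$\alpha^*\in A$. If $\gamma<\alpha$ and $\gamma^*<\vt\alpha$, then
$\gamma^*\in A$ inductively. So $\gamma\in B$, and $\beta\in A$ by the
minimality of $\alpha$.

By Step 3 and induction on length, every term lies in $B$. Hence $d$ is a
descending sequence in $B$ that belongs to $\Def(M)$, contrary to Step 2.
\end{proof}

\section{Leftmost paths}\label{s4}

We turn to (ii)$\Rightarrow$(i). The map
$\langle u_1,\dots,u_n\rangle\mapsto\EE_{u_1}+\dots+\EE_{u_n}$ embeds
$\omega^{\fX}$ into $\vt_{\fX}$. So (ii) implies $\ACA$ by
Theorem~\ref{girard}, and we work in $\ACA$ for the rest of the paper.

A \emph{tree} is a set of finite sequences of numbers that is closed under
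initial segments; \emph{paths} are infinite. We write $|\sigma|$ for length,
$\sigma\rs n$ for the first $n$ entries, and $\sigma\subseteq\tau$ if $\sigma$
is an initial segment of $\tau$. For finite or infinite sequences,
$\tau\lhd\sigma$ (``$\tau$ is left of $\sigma$'') means that $\tau$ and
$\sigma$ differ at a position where both are defined, and that $\tau$ has the
smaller entry at the first such position. The \emph{Kleene-Brouwer ordering}
is the linear ordering
\[
\tau\kb\sigma\iff\tau\supsetneq\sigma\text{ or }\tau\lhd\sigma.
\]
Its largest element is the empty sequence $\emptyset$. We use two standard
theorems of $\ACA$ \cite[Lemmas V.1.3 and V.1.4]{Si}.
\begin{itemize}
\item[(KB)] A tree has no path if and only if $\kb$ well-orders it.
\item[(NF)] For each arithmetical formula $\psi(Y)$ there is a bounded formula
$\theta$, with the same parameters, such that
$\psi(Y)\leftrightarrow\exists g\,\forall m\,\theta(\chi_Y\rs m,g\rs m)$.
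Here $\chi_Y$ is the characteristic function of $Y$.
\end{itemize}

Let $\pi$ be Cantor's pairing bijection, which increases in both arguments. We
code sequences by $\code{\emptyset}=0$ and
$\code{\sigma\cat i}=\pi(\code{\sigma},i)+1$. Thus
$|\sigma|\leq\code{\sigma}$, and the code grows when a sequence is extended or
its last entry is increased.

\subsection{From leftmost paths to models}

\begin{definition}
A path $f$ of a tree $T$ is \emph{relatively leftmost} if it belongs to a jump
ideal that contains no path $g\lhd f$ of $T$. The principle $\LP$ states that
every tree with a path has a relatively leftmost path.
\end{definition}

The next result is known in substance \cite{SY,FrI,Su}. We give a direct
proof, using flags in the way Marcone \cite{Ma} does to obtain
$\Pi^1_1$-comprehension from leftmost paths.

\begin{proposition}\label{model}
$\LP$ implies that every set $Q$ lies in a countable coded $\omega$-model of
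$\BI$.
\end{proposition}

\begin{proof}
For a function $f$, put $f_i(n)=f(\pi(i,n+1))$ and call $f(\pi(i,0))$ the
$i$-th \emph{flag}. Consider these conditions on $f$:
\begin{itemize}
\item $f_0=\chi_Q$.
\item Whenever $i=\pi(e,j)+1$ and the $i$-th flag is $0$, the $e$-th machine
does not halt when run with the oracles $f_0\oplus\dots\oplus f_j$ and $f_i$.
(Note that $j<i$.)
\end{itemize}
They are $\Pi^0_1$ in $Q$, so they describe the paths of a tree. They can be
met by making all flags $1$. Let $f$ be a relatively leftmost path, as
witnessed by the jump ideal $N$. Define $M$ by
$(M)_i=\{n\mid f_i(n)\text{ is odd}\}$. Then $Q\in M$, and the code of $M$
lies in $N$. For any fixed arithmetical $\psi$ with parameters from $M$ we
claim
\begin{equation}\label{reflect}
\exists Y\in N\;\psi(Y)\ \Longrightarrow\ \exists Y\in M\;\psi(Y).
\end{equation}

Let the set parameters be among $(M)_0,\dots,(M)_j$, and take $\theta$ from
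(NF). Every function has the form $2g+\chi_Y$ for unique $g$ and $Y$. Choose a
machine $e$ which, given $f_0\oplus\dots\oplus f_j$ and $2g+\chi_Y$, searches
for an $m$ with $\neg\theta(\chi_Y\rs m,g\rs m)$. Put $i=\pi(e,j)+1$. If the
$i$-th flag of $f$ is $0$, then $\psi((M)_i)$ holds and we are done.

Suppose the flag is positive. By the premise of (\ref{reflect}) and (NF)
inside $N$, there are $Y,g\in N$ for which the search never ends. Alter $f$ by
setting the $i$-th flag to $0$, replacing $f_i$ by $2g+\chi_Y$, and setting
all later flags to $1$. The result lies in $N$ and is again a path. It first
differs from $f$ at $\pi(i,0)$, where it is smaller. This contradicts the
choice of $f$ and proves (\ref{reflect}).

Apply (\ref{reflect}) to the formulas ``$Y=Z_0\oplus Z_1$'', ``machine $e$
computes $Y$ from $Z$'' and ``$Y=Z'$''. It follows that $M$ is a jump ideal.
By Lemma~\ref{sat}, $M$ has a satisfaction relation and $M\models\ACA$. Now
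suppose that $\TI(\prec,F)$ fails in $M$, where $\prec$ is arithmetical and
hence a set in $M$. The set $Y=\{n\mid M\models F(n)\}$ lies in $N$, again by
Lemma~\ref{sat}, and it satisfies $\neg\TI(\prec,Y)$. By (\ref{reflect}) some
member of $M$ does so too, that is, $\WF(\prec)$ fails in $M$. Hence
$M\models\BI$.
\end{proof}

\subsection{The tree of approximations}

It remains to derive $\LP$ from (ii). Fix a tree $T$ that has a path. We may
assume that \emph{$\langle0\rangle$ is a node of $T$ which is left of every
path}. To arrange this, replace $T$ by
$\{\emptyset,\langle0\rangle\}\cup\{\langle1\rangle\cat\sigma\mid\sigma\in T\}$.

A \emph{table} is a finite or infinite sequence $s$ of nonempty finite
sequences, its \emph{rows}, which are numbered from $0$ and identified with
their codes. The sequence of first entries of the rows is denoted by $\bar s$.
Cutting each row down to at most $k+1$ entries gives the table $s^{[k]}$. We
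regard a node of $T$ as a table with rows of length one.

For a finite table $s$, let $W_n^s$ be the set of sequences $\nu$ with
$\code{\nu}<|s|$ on which the $n$-th machine halts within $|s|$ steps, using
$s$ as its oracle and asking only for rows that $s$ has. For an infinite table
$F$, the sets $W_n^F=\bigcup_mW_n^{F\rs m}$ form the usual list of the
$F$-computably enumerable sets of sequences. For finite $s$ put
\begin{align*}
\mu_n(s)&=\text{the $\kb$-least element of }
\{\emptyset\}\cup\{\nu\in T\cap W_n^s\mid\nu\lhd\bar s\},\\
y_n(s)&=\text{the least $y\leq|s|$ with }\mu_n(s\rs y)=\mu_n(s).
\end{align*}
So $\mu_n(s)$ is the least node to the left that machine $n$ has found so far,
and $y_n(s)$ is the time at which it was found. The set being minimized grows
with $s$. Therefore, if $s\subseteq s'$, then
\begin{equation}\label{mono}
\mu_n(s')\kbe\mu_n(s),\qquad\text{and}\qquad
\mu_n(s')=\mu_n(s)\ \Rightarrow\ y_n(s')=y_n(s).
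\end{equation}

\begin{definition}
The table $J_k(s)$ arises from the finite table $s$ by appending $y_n(s)$ to
row $n$, for each $n$ with $k<n<|s|$. Let $T_0=T$, and let $T_{k+1}$ be the
tree of all initial segments of the tables $J_k(s)$ with $s\in T_k$. Finally,
put
\[
S=\{s\mid s\in T_{|s|}\}.
\]
\end{definition}

Membership in $T_k$ is witnessed by a finite chain of tables, so the sequence
$(T_k)$ and the set $S$ exist by arithmetical comprehension. The operator
$J_k$ changes neither $|s|$ nor $\bar s$ nor the rows $0,\dots,k$. Hence $T_k$
and $T_{k+1}$ have the same members of length at most $k+1$, and it follows
that $S$ is a tree. By induction on $k$, row $n$ of a table $s\in T_k$ has
$\min(n,k)+1$ entries, so that $J_k(s)^{[k]}=s$. Consequently, $s\in T_m$
implies $s^{[k]}\in T_k$ for all $k\leq m$.

\begin{proposition}\label{path}
If $S$ has a path, then $T$ has a relatively leftmost path.
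\end{proposition}

\begin{proof}
Let $F$ be a path of $S$ and put $F_k=F^{[k]}$. By the last observation, $F_k$
is a path of $T_k$. In particular $f=\bar F$ is a path of $T$.

Let $n>k$, and let $y$ be the last entry in row $n$ of $F_{k+1}$. We claim
that
\begin{equation}\label{settle}
\mu_n(F_k\rs m)=\mu_n(F_k\rs y)\quad\text{for all }m>\max(n,y).
\end{equation}
Indeed, $F_{k+1}\rs m\subseteq J_k(s)$ for some $s\in T_k$. Then $y=y_n(s)$
and $F_k\rs y\subseteq F_k\rs m\subseteq s$. As $\mu_n$ has the same value at
both ends of this chain, (\ref{mono}) gives the claim.

Next, $F_{k+1}$ computes the jump $F_k'$. Given $e$, compute an index $n>k$
such that $W_n^{F_k}$ is $\{\langle0\rangle\}$ if $e\in F_k'$ and is empty
otherwise. Read off $y$ from row $n$ of $F_{k+1}$. If $e\in F_k'$, then
$\mu_n(F_k\rs m)=\langle0\rangle$ for large $m$, since
$\langle0\rangle\lhd f$. By (\ref{settle}), this implies
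$\langle0\rangle\in W_n^{F_k\rs y}$. Conversely, the latter condition implies
$e\in F_k'$, and it is decidable from $F_{k+1}$. Thus the sets computable from
some $F_k$ form a jump ideal $N$. It contains $f$, and it has a code that is
arithmetical in $F$.

Suppose that $g\lhd f$ is a path of $T$ computable from $F_k$. Choose $n>k$
such that $W_n^{F_k}$ is the set of initial segments of $g$. All sufficiently
long ones are left of $f$. So the nodes $\mu_n(F_k\rs m)$ become arbitrarily
long as $m$ grows, contrary to (\ref{settle}).
\end{proof}

\section{Proof of the Main Theorem: the embedding}\label{s5}

Let $\fX$ be the linear ordering $(S,\kb)$. We shall embed $(T,\kb)$ into
$\vt_{\fX}$. The value at a node $\sigma$ will be computed from the values on
the finite set
\[
L(\sigma)=\{\nu\in T\mid\nu\lhd\sigma\text{ and }\code{\nu}<\code{\sigma}\}.
\]
Note that $\sigma\subseteq\tau$ implies $L(\sigma)\subseteq L(\tau)$. Also,
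$\mu_n(s)\in L(\bar s)$ unless $\mu_n(s)=\emptyset$, because the members of
$W_n^s$ have codes below $|s|\leq\code{\bar s}$.

\subsection{Assigning terms to tables}

\begin{definition}
Let $s\in T_k$ with $|s|\geq k$, and let $r$ be a function that assigns a term
of the form $\vt\alpha$ to each node in $L(\bar s)$. For $n\leq|s|$ put
\[
c_n(s)=\begin{cases}
r(\mu_n(s))&\text{if $n<|s|$ and $\mu_n(s)\neq\emptyset$},\\
\Om&\text{if $n<|s|$ and $\mu_n(s)=\emptyset$},\\
\Om+1&\text{if $n=|s|$}.
\end{cases}
\]
The term $h_k(s)=h_k^r(s)$ is defined by recursion on $|s|-k$:
\begin{equation}\label{hdef}
h_k(s)=\begin{cases}
\EE_s&\text{if }|s|=k,\\[1ex]
\displaystyle\sum_{n=k+1}^{|s|}\omega^{\,h_{k+1}(J_k(s)\rs n)+c_n(s)}
&\text{if }|s|>k.
\end{cases}
\end{equation}
\end{definition}

In the first case $s\in S$, so $\EE_s$ is a term. In the second case
$J_k(s)\rs n$ belongs to $T_{k+1}$, its first entries form an initial segment
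of $\bar s$, and $0\leq n-(k+1)<|s|-k$. So the recursion is legitimate, and it
consults $r$ only on $L(\bar s)$.

\begin{lemma}\label{shape}
The term $h_k(s)$ is large. If $|s|>k$, it is generated by $+$ and
$\alpha\mapsto\omega^\alpha$ from $0$, $\Om$, terms $r(\nu)$ with
$\nu\in L(\bar s)$, and terms $\EE_u$ with $u\supseteq s\rs(k+1)$.
\end{lemma}

\begin{proof}
Use induction on $|s|-k$. The term $\EE_s$ is large. Each exponent in
(\ref{hdef}) is at least a large term, and so exceeds $\Om$. For the second
claim, note that each table $J_k(s)\rs n$ in (\ref{hdef}) extends or equals
$s\rs(k+1)$.
\end{proof}

\begin{lemma}\label{descent}
Let $s\subsetneq s'$ be members of $T_k$ with $|s|\geq k$. If $r$ is strictly
increasing on $(L(\bar{s}'),\kb)$, then $h_k(s')<h_k(s)$.
\end{lemma}

\begin{proof}
We use induction on $|s'|-k$, for all $k$ at once. If $|s|=k$, then by
Lemma~\ref{shape} the term $h_k(s')$ is generated from terms below the atom
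$\EE_s=h_k(s)$, and the claim follows.

Let $|s|>k$, and put $t=J_k(s)$ and $t'=J_k(s')$. By the induction hypothesis,
the large terms $h_{k+1}(t\rs n)$ strictly decrease as $n$ grows, and so do
the terms $h_{k+1}(t'\rs n)$. By Lemma~\ref{large}, the sums (\ref{hdef}) for
$s$ and $s'$ therefore list their exponents in decreasing order. We may thus
compare them from left to right.

Let $n>k$ be least such that $n=|s|$ or $\mu_n(s')\neq\mu_n(s)$. For $k<i<n$
we have $c_i(s')=c_i(s)$ and, by (\ref{mono}), $y_i(s')=y_i(s)$. Hence
$t'\rs n=t\rs n$. So the two sums agree before index $n$, and their exponents
at index $n$ are
\[
h_{k+1}(t\rs n)+c_n(s')\qquad\text{and}\qquad h_{k+1}(t\rs n)+c_n(s).
\]
By Lemma~\ref{large} it suffices to show $c_n(s')<c_n(s)$. If $n=|s|$, then
$c_n(s')\leq\Om<c_n(s)$. Otherwise $\mu_n(s')\kb\mu_n(s)$ by (\ref{mono}), so
$c_n(s')=r(\mu_n(s'))<\Om$. This settles the case $\mu_n(s)=\emptyset$. In the
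remaining case both nodes lie in $L(\bar{s}')$, where $r$ is strictly
increasing.
\end{proof}

\subsection{Embedding $T$ into $\vt_{\fX}$}

We define $\rho(\sigma)$ for $\sigma\in T$ by recursion on $\code{\sigma}$,
letting the earlier values of $\rho$ play the role of $r$:
\begin{equation}\label{rhodef}
\rho(\sigma)=\vt\bigl(h_0^{\rho}(\sigma)+m(\sigma)\bigr),\qquad
m(\sigma)=\max\bigl(\{0\}\cup\{\rho(\nu)\mid\nu\in L(\sigma)\}\bigr).
\end{equation}
Lemma~\ref{shape} gives $h_0^\rho(\sigma)^*\leq m(\sigma)$. Together with
(\ref{star}), this yields
\begin{equation}\label{supp}
\bigl(h_0^{\rho}(\sigma)+m(\sigma)\bigr)^*=m(\sigma)<\rho(\sigma).
\end{equation}

\begin{theorem}\label{embed}
If $\sigma,\tau\in T$ and $\tau\kb\sigma$, then $\rho(\tau)<\rho(\sigma)$.
\end{theorem}

\begin{proof}
We use induction on $2^{\code{\sigma}}+2^{\code{\tau}}$.

\emph{Case 1: $\tau\supsetneq\sigma$.} The members of $L(\tau)$ have smaller
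codes than $\tau$, so $\rho$ is strictly increasing on $L(\tau)$ by the
induction hypothesis. Lemma~\ref{descent} gives
$h_0^\rho(\tau)<h_0^\rho(\sigma)$. By Lemma~\ref{large},
\[
h_0^\rho(\tau)+m(\tau)<h_0^\rho(\sigma)+m(\sigma).
\]
Each $\nu\in L(\tau)$ satisfies $\nu\kb\tau\kb\sigma$, and hence
$\rho(\nu)<\rho(\sigma)$ by the induction hypothesis. Thus
$m(\tau)<\rho(\sigma)$. In view of (\ref{supp}), the first alternative in
(\ref{theta}) now yields $\rho(\tau)<\rho(\sigma)$.

\emph{Case 2: $\tau\lhd\sigma$.} Let $i$ be the first position at which the two
differ, and put $\nu=\tau\rs(i+1)$. Then $\nu\lhd\sigma$ and
$\code{\nu}<\code{\sigma\rs(i+1)}\leq\code{\sigma}$, so $\nu\in L(\sigma)$.
Either $\tau=\nu$, or the induction hypothesis applies to $\tau\kb\nu$. With
(\ref{supp}) we obtain $\rho(\tau)\leq\rho(\nu)\leq m(\sigma)<\rho(\sigma)$.
\end{proof}

\begin{corollary}\label{last}
Statement (ii) of the Main Theorem implies $\LP$.
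\end{corollary}

\begin{proof}
Let $g$ be a path of $T$. By Theorem~\ref{embed}, the terms $\rho(g\rs n)$
form a descending sequence in $\vt_{\fX}$. So (ii) implies that $\fX$ is not a
well-ordering. By (KB) the tree $S$ has a path, and Proposition~\ref{path}
applies.
\end{proof}

Corollary~\ref{last} and Proposition~\ref{model} give (ii)$\Rightarrow$(i), and
Section~\ref{s3} gave the converse. The Main Theorem is proved.

\begin{remark}
About the comparison of $\vt$-terms, Theorem~\ref{embed} uses only
(\ref{star}) and the sufficiency of the first alternative in (\ref{theta}).
These are the two conditions by which Freund \cite{Fr} defines an abstract
Bachmann-Howard collapse. Moreover, the recursions (\ref{hdef}) and
(\ref{rhodef}) never have to test membership in $S$ or in $T_k$ for $k>0$. The
embedding $\rho$ is therefore computable from $T$.
\end{remark}

\begin{thebibliography}{99}

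\bibitem{Ac} W. Ackermann, \emph{Zur Widerspruchsfreiheit der Zahlentheorie},
Math. Ann. 117 (1940), 162--194.

\bibitem{AR} B. Afshari and M. Rathjen, \emph{Reverse mathematics and
well-ordering principles: a pilot study}, Ann. Pure Appl. Logic 160 (2009),
231--237.

\bibitem{Fr} A. Freund, \emph{$\Pi^1_1$-comprehension as a well-ordering
principle}, Adv. Math. 355 (2019), 106767.

\bibitem{FrI} A. Freund, \emph{Fra\"iss\'e's conjecture, partial
impredicativity and well-ordering principles, part I}, arXiv:2406.13485.

\bibitem{FKM} A. Freund, K. W. Kowalik and D. Manca, \emph{Fra\"iss\'e's
conjecture, partial impredicativity and well-ordering principles, part II},
arXiv:2609.12581.

\bibitem{Gi} J.-Y. Girard, \emph{Proof Theory and Logical Complexity}, vol.~1,
Bibliopolis, Napoli, 1987.

\bibitem{Hi} J. L. Hirst, \emph{Reverse mathematics and ordinal
exponentiation}, Ann. Pure Appl. Logic 66 (1994), 1--18.

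\bibitem{Ma} A. Marcone, \emph{On the logical strength of Nash-Williams'
theorem on transfinite sequences}, in: Logic: From Foundations to
Applications, Oxford University Press, 1996, 327--351.

\bibitem{MM} A. Marcone and A. Montalb\'an, \emph{The Veblen functions for
computability theorists}, J. Symbolic Logic 76 (2011), 575--602.

\bibitem{Ra} M. Rathjen, \emph{$\omega$-models and well-ordering principles},
in: Foundational Adventures: Essays in Honor of Harvey M. Friedman, College
Publications, 2014.

\bibitem{RV} M. Rathjen and P. F. Valencia Vizca\'ino, \emph{Well ordering
principles and bar induction}, in: Gentzen's Centenary: The Quest for
Consistency, Springer, 2015, 533--561; arXiv:1405.4485.

\bibitem{RW} M. Rathjen and A. Weiermann, \emph{Proof-theoretic investigations
on Kruskal's theorem}, Ann. Pure Appl. Logic 60 (1993), 49--88.

\bibitem{Si} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic},
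2nd ed., Cambridge University Press, 2009.

\bibitem{Su} Y. Suzuki, \emph{Relative leftmost path principles and omega-model
reflections of transfinite inductions}, arXiv:2407.13504.

\bibitem{SY} Y. Suzuki and K. Yokoyama, \emph{On the $\Pi^1_2$ consequences of
$\Pi^1_1$-$\mathsf{CA}_0$}, arXiv:2402.07136.

\bibitem{To} H. Towsner, \emph{Partial impredicativity in reverse mathematics},
J. Symbolic Logic 78 (2013), 459--488.

\end{thebibliography}
\end{document}
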